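\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{introcon}{Conjecture}
\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Complements and coregularity via a single adjunction}
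\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa, Filipazzi, Moraga, and Peng bounded the complements of Fano type varieties, and the index of log Calabi--Yau pairs, in terms of the coregularity instead of the dimension. We give a short proof of their theorems. One adjunction, to a divisor lying over a minimal log canonical center of an anti-canonical model, replaces their nested inductions. A residue computation replaces semi-log canonical gluing and relative complements. The proof covers generalized pairs and DCC coefficients, and it gives the sharp constants in coregularity $0$ and $1$. Of the two conjectures assumed in the original statements, it uses only the boundedness of B-representations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Birkar~\cite{Bir19}, a Fano type variety has an $N$-complement with $N$ bounded in terms of its dimension. Figueroa, Filipazzi, Moraga, and Peng~\cite{FFMP25} showed that a much smaller invariant suffices. The \emph{coregularity} of a log Calabi--Yau pair is the dimension of a minimal log canonical center on a dlt modification, or the dimension of the pair if it is klt. The \emph{absolute coregularity} of a generalized pair $(X,B,\bM)$ is the least coregularity of a log Calabi--Yau structure $(X,B^+,\bM)$ with $B^+\geq B$. In this article, we give a simpler proof of the three main theorems of~\cite{FFMP25} and of their explicit forms in low coregularity.

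\subsection{Complements of Fano type varieties}
In high coregularity, the results of~\cite{FFMP25} assume the index conjecture and the boundedness of B-representations. We only need the second.

\begin{introcon}\label{conj}
For all $d$ and $m$, there is a constant $b(d,m)$ with the following property. If $(W,B_W)$ is a projective klt pair of dimension $d$ with $m(K_W+B_W)\sim 0$, then its crepant birational self-maps act on $H^0(W,m(K_W+B_W))$ through a group of order at most $b(d,m)$.
\end{introcon}

This holds for $d\leq 2$~\cite{JL21}. Proofs in all dimensions appear in the recent preprints~\cite{OAI26a} and~\cite[Corollary 1.5]{HLS26}. We do not rely on them, and we keep the conjecture as a hypothesis. The main theorem is the following; it is~\cite[Theorem 7]{FFMP25}.

\begin{introthm}\label{thm:comp}
Let $c\geq 0$ and $p\geq 1$ be integers, and let $\Lambda\subset\qq$ be a DCC set that is closed in $\mathbb{R}$. Assume Conjecture~\ref{conj} in dimension $c$. Then there is $N=N(\Lambda,c,p)$ with the following property. Let $(X,B,\bM)$ be a projective generalized pair of absolute coregularity $c$ such that
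\begin{itemize}
\item $X$ is of Fano type;
\item $B$ has coefficients in $\Lambda$; and
\item $p\bM$ is b-Cartier.
\end{itemize}
Then there is $B^+\geq B$ such that $(X,B^+,\bM)$ is generalized log canonical of coregularity $c$ and $N(K_X+B^++\bM_X)\sim 0$.
\end{introthm}

The same argument gives the constants of~\cite[Theorems 4 and 5]{FFMP25}.

\begin{introthm}\label{thm:comp-low}
In Theorem~\ref{thm:comp}, suppose that $B$ has standard coefficients and $p=2$. If $c=0$, then $N=2$ works. If $c=1$, then for each pair one of $N=4$ and $N=6$ works.
\end{introthm}

\subsection{Index of log Calabi--Yau pairs}
The next two statements are~\cite[Theorems 6, 2, and 3]{FFMP25}, with $8\lambda$ in place of $120\lambda$.

\begin{introthm}\label{thm:index}
Let $c\geq 0$ and $p\geq 1$ be integers, and let $\Lambda\subset\qq$ be a DCC set. Assume Conjecture~\ref{conj} in dimension $c$. Then there is $I=I(\Lambda,c,p)$ such that $I(K_X+B+\bM_X)\sim 0$ for every projective generalized log Calabi--Yau pair $(X,B,\bM)$ of coregularity $c$ such that
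\begin{itemize}
\item $X$ is rationally connected or $\bM=0$;
\item $B$ has coefficients in $\Lambda$; and
\item $p\bM$ is b-Cartier.
\end{itemize}
\end{introthm}

\begin{introthm}\label{thm:index-low}
In Theorem~\ref{thm:index}, suppose that $c=1$. If $\lambda B$ is integral and $\lambda\bM$ is b-Cartier, then the index divides $k\lambda$ for some $k\leq 8\lambda$. If $B$ has standard coefficients and $p=2$, then the index is $1$, $2$, $3$, $4$, or $6$.
\end{introthm}

\subsection{The canonical bundle formula}
The last statement is~\cite[Theorem 8]{FFMP25}. As in~\cite[\S~6]{FFMP25}, the base has positive dimension; fibrations over a point are the subject of Theorem~\ref{thm:index}.

\begin{introthm}\label{thm:cbf}
Let $c,p\geq 1$ be integers, and let $\Lambda\subset\qq$ be a DCC set. Assume Conjecture~\ref{conj} in dimension $c-1$. Then there are a positive integer $q$ and a DCC set $\Omega\subset\qq$, depending only on $\Lambda$, $c$, and $p$, with the following property. Let $\pi\colon X\to Z$ be a Fano type contraction of projective varieties with $\dim Z>0$. Let $(X,B,\bM)$ be a generalized pair of coregularity $c$ such that
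\begin{itemize}
\item it is log Calabi--Yau over $Z$, and its log canonical centers dominate $Z$;
\item $B$ has coefficients in $\Lambda$, and $p\bM$ is b-Cartier; and
\item $\bM$ is $\qq$-trivial on the general fiber of $\pi$.
\end{itemize}
Then $q(K_X+B+\bM_X)\sim q\pi^*(K_Z+B_Z+\bN_Z)$, where the discriminant $B_Z$ has coefficients in $\Omega$ and $q\bN$ is b-nef and b-Cartier.
\end{introthm}

\subsection{On the techniques and earlier work}
In~\cite{FFMP25}, Theorems~\ref{thm:comp}, \ref{thm:index}, and~\ref{thm:cbf} are proved together by induction on the coregularity, starting from the main theorem of~\cite{FMM25}. Each implication in that cycle contains an induction on the dimension. The argument needs admissible sections on semi-log canonical pairs, three lifting theorems along Mori fiber spaces, and bounded relative complements. We use none of these.

The new point is the choice of the divisor in Proposition~\ref{prop:divisor}, after which no further adjunction is needed. The tools around it have the following origins.
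\begin{itemize}
\item Lifting complements from a plt divisor is due to Prokhorov and Shokurov~\cite{PS01}; see also~\cite[Proposition 6.7]{Bir19}. The perturbation that isolates the divisor is the usual tie-breaking of Kawamata and Shokurov.
\item Index one covers were combined with B-representations by Fujino~\cite{Fuj01} and Ishii~\cite{Ish00}. Comparing residues along $\pp^1$-links is due to Koll\'ar~\cite[Chapter 4]{Kol13}. For reduced boundaries of coregularity $0$ over a point, Proposition~\ref{prop:residue} is the argument of~\cite[\S~5]{FMM25}, suggested there by Koll\'ar.
\item For usual pairs, Hu, Liu, and Shen~\cite[Theorem 1.6 and Corollary 7.19]{HLS26} have recently bounded the index and the denominators of the moduli part in terms of the dimension of a minimal center. Their work also uses residues and builds on~\cite{OAI26a,OAI26b}. It is the closest precedent for \S\S~\ref{sec:residue}--\ref{sec:cbf}, where we give direct proofs but claim no priority. Our computation of the discriminant follows~\cite[Proposition 6.3]{Bir19}.
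\item Section~\ref{sec:finite} condenses arguments of~\cite{FMP25} and~\cite[\S~3]{FFMP25}. Lemma~\ref{lem:klt} and the use of Koll\'ar--Xu models in Theorem~\ref{thm:index} also follow~\cite{FFMP25}. We include the proofs, so no result of~\cite{FFMP25} is used.
\end{itemize}

\section*{Strategy of the proof}

We outline the proof of Theorem~\ref{thm:comp} when $\bM=0$. After enlarging $B$ and changing the model, the coefficients lie in a finite set, $(X,B)$ has coregularity at most $c$, and $-(K_X+B)$ is the pull-back of an ample divisor under a contraction $X\to Z$ (\S~\ref{sec:finite}).

Let $V_0\subseteq Z$ be minimal among $Z$ and the images of the log canonical centers. If $V_0=Z$, put $S=X$. Otherwise, the ample divisor on $Z$ lets us isolate a log canonical place $S$ over $V_0$ that is of Fano type and from which complements lift (\S~\ref{sec:lifting}). By minimality, every log canonical center of $(S,B_S)$ dominates $V_0$. Hence the base $V$ of the induced fibration of $S$ has dimension at most $c$, and Birkar's theorem applies to it.

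It remains to bound the denominators in the canonical bundle formula for $S\to V$ (\S~\ref{sec:cbf}). This is a bound on the index near a fiber. That index is the order of the character by which the Galois group of the index one cover acts on a pluricanonical form. Taking residues shows that this character occurs in the B-representation of a klt pair of dimension at most $c$ (\S~\ref{sec:residue}).

\section{Preliminaries}

This section fixes the language and lists the results that we quote. The ground field $\kk$ is algebraically closed of characteristic zero. Divisors have rational coefficients, and $D\sim D'$ means that $D-D'$ is the divisor of a rational function.

\subsection{Generalized pairs and coregularity}
We follow~\cite{KM98,BZ16}. Generalized pairs are projective, and we write lc, klt, and dlt also for the generalized notions. On a log resolution $\mu\colon X'\to X$, we always assume that $\bM$ descends, and we write
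\[
K_{X'}+B'+\bM_{X'}=\mu^*(K_X+B+\bM_X).
\]
The pair is \emph{log Calabi--Yau over $Z$} if it is lc and $K_X+B+\bM_X\sim_{\qq,Z}0$. A \emph{complement} is a log Calabi--Yau pair $(X,B^+,\bM)$ with $B^+\geq B$. It is an \emph{$N$-complement} if $N(K_X+B^++\bM_X)\sim 0$ and $N\bM$ is b-Cartier.

The \emph{strata} of a log resolution, or of a dlt modification, are the variety itself and the components of the intersections of boundary divisors of coefficient one. The \emph{coregularity} of an lc pair is the least dimension of a stratum. It does not depend on the model, and it is a crepant birational invariant; see~\cite[Proposition 11]{dFKX17} and~\cite[Theorem 1.6]{FS23}. For log Calabi--Yau pairs, Theorem~\ref{thm:FS}(1) shows that this agrees with the definition in~\cite{FFMP25}.

\begin{remark}\label{rem:compare}
Let $(X_1,B_1,\bM)$ and $(X_2,B_2,\bM)$ be birational lc pairs with $B'_1\leq B'_2$ on a common log resolution. Then the coregularity of the second is at most that of the first. Moreover, pulling back and pushing forward turns an $N$-complement of the second into a crepant $N$-complement of the first. This applies to crepant maps and to the steps of a $-(K_{X_1}+B_1+\bM_{X_1})$-MMP.
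\end{remark}

\subsection{Fano type contractions}
A contraction $X\to T$ is of \emph{Fano type} if $-(K_X+\Delta)$ is ample over $T$ for some klt pair $(X,\Delta)$. We use the following standard facts freely; see~\cite{BCHM10} and~\cite[2.12, 2.13]{Bir19}. If $X$ is $\qq$-factorial, then we can run a terminating MMP over $T$ for any divisor, only finitely many outcomes occur, and relatively nef divisors are relatively semi-ample. Being of Fano type over $T$ is preserved by these programs and by contractions over $T$. It is also preserved by extracting lc places of an lc pair with $-(K_X+B+\bM_X)$ nef over $T$.

The general fiber of $X\to T$ is rationally connected~\cite{Zha06}, so $X$ is rationally connected whenever $T$ is~\cite{GHS03}. On a smooth projective rationally connected variety, numerically trivial Cartier divisors are principal.

\subsection{Coefficients under adjunction}\label{subsec:adj}
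A set $\Lambda\subseteq[0,1]$ is \emph{derived} if it contains $1-\frac{1-\sigma}{n}$ for every integer $n\geq 1$ and every finite sum $\sigma\leq 1$ of elements of $\Lambda\cup\{0,1\}$. Every DCC subset of $\qq\cap[0,1]$ lies in a derived one~\cite[Proposition 3.4.1]{HMX14}. The sets
\[
\Phi_m=\left\{1-\frac{a}{mn}\ \middle|\ a,n\in\zz,\ 0\leq a\leq m,\ n\geq 1\right\}
\]
are derived, and $\Phi_2$ is the set of standard coefficients. For $t,t'\in\Lambda$, we write $t\preceq t'$ if
\[
t'=1-\frac{1-t-\sigma}{n}
\]
for an integer $n\geq 1$ and a finite sum $\sigma$ of elements of $\Lambda$. This relation is reflexive and transitive.

Let $\Lambda$ be derived with $\frac1m\in\Lambda$. We say that an lc pair $(X,B,\bM)$ has \emph{type $(\Lambda,m)$} if $B$ has coefficients in $\Lambda$ and $m\bM$ is b-Cartier. Adjunction to the normalization $S$ of a component of $\lfloor B\rfloor$ gives an lc pair $(S,B_S,\bM|_S)$ of the same type. We write $\bM_S$ for the trace of $\bM|_S$ on $S$. If $X$ is $\qq$-factorial and another component $D$ of $B$ has coefficient $t$, then every prime divisor of $S$ lying over $D$ has a coefficient $t'\succeq t$ in $B_S$. For these facts, see the proof of~\cite[Proposition 4.9]{BZ16} and~\cite[\S~2.2]{FMP25}.

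\subsection{Log canonical centers}
A stratum $U$ of a dlt pair is normal, and adjunction gives a dlt pair $(U,B_U)$, which is klt if $U$ is minimal.

\begin{theorem}[{\cite[Definition 4.36 and Theorem 4.40]{Kol13}}]\label{thm:links}
Let $(X,B)$ be a dlt pair and let $X\to Z$ be a projective morphism with $K_X+B\sim_{\qq,Z}0$. Suppose that the fiber over a closed point is connected. Then any two minimal strata in this fiber are joined by a chain of strata whose consecutive members $W_1,W_2$ are related as follows. They are divisors in a stratum $U$, and a crepant birational model of $(U,B_U)$ has a fibration with generic fiber $(\pp^1,\{0\}+\{\infty\})$, where $0$ and $\infty$ correspond to $W_1$ and $W_2$.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4, 1.6, and 4.2]{FS23}, after~\cite{KX16}}]\label{thm:FS}
Let $(X,B,\bM)$ be log Calabi--Yau.
\begin{enumerate}
\item All minimal strata have the same dimension.
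\item There is a crepant birational model $(\overline X,\overline B,\bM)$, whose new divisors have coefficient one, with a contraction $\overline X\to T$ such that all lc centers dominate $T$ and lie in $\lfloor\overline B\rfloor$, and $\lfloor\overline B\rfloor$ is the support of an effective divisor $H$ that is ample over $T$.
\end{enumerate}
\end{theorem}

Part (1) also holds for lc pairs with $-(K_X+B+\bM_X)$ nef, since this divisor can be added to $\bM$. In part (2), the klt pair $(\overline X,\overline B-\epsilon H,\bM)$ shows that $\overline X\to T$ is of Fano type.

\subsection{Boundedness in fixed dimension}
We apply the next theorem only in dimension at most $c$.

\begin{theorem}\label{thm:fixed}
Fix $d$, $m$, and a DCC set $\Lambda\subset\qq$. Consider the lc pairs $(X,B,\bM)$ of dimension at most $d$ such that $B$ has coefficients in $\Lambda$ and $m\bM$ is b-Cartier.
\begin{enumerate}
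\item \cite[Theorem 1.6]{BZ16} The log Calabi--Yau ones have coefficients in a fixed finite set.
\item \cite[Theorem 1.10]{Bir19} If $\Lambda\subseteq\Phi_m$, those with $X$ of Fano type and $-(K_X+B+\bM_X)$ nef have an $n$-complement for a fixed $n$.
\item \cite[Theorem 1.5 and Lemma 5.4]{FM20} If $\Lambda$ is finite, there are an integer $q$ and a DCC set $\Omega\subset\qq$ with the following property. If the pair is klt and log Calabi--Yau over the base of a Fano type contraction $f\colon X\to Z$, then $q(K_X+B+\bM_X)\sim qf^*(K_Z+B_Z+\bN_Z)$ for a klt pair $(Z,B_Z,\bN)$ with coefficients in $\Omega$ and $q\bN$ b-Cartier.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:FS}(2) and~\ref{thm:fixed}(3) are needed only for the index of pairs with $\bM\neq 0$.

\section{Finite coefficients}\label{sec:finite}

In this section, we pass from DCC sets to finite sets. The first lemma is the argument of~\cite{FMP25} in a relative form.

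\begin{lemma}\label{lem:coeff}
Let $f\colon X\to T$ be a contraction, and assume that $f$ is of Fano type or that $T$ is a point. Let $(X,B,\bM)$ be of type $(\Lambda,m)$ and log Calabi--Yau over $T$. Let $D$ be a component of $B$ with coefficient $t<1$. Suppose that $f(D)$ contains the image $C$ of a stratum $W$ of a $\qq$-factorial dlt modification, with $\dim W\leq c$. Then $t\preceq t'$, where $t'$ is either $1$ or a coefficient of a log Calabi--Yau pair of type $(\Lambda,m)$ and dimension at most $c$.
\end{lemma}

\begin{proof}
We pass to the dlt modification and use induction on $\dim X$. If $C=T$, we restrict to a general fiber, so that $T$ is a point. If $W=X$, we take $t'=t$. Otherwise, let $S$ be the divisor obtained by blowing up $W$ at its generic point. By~\cite[Corollary 1.4.3]{BCHM10}, we may extract $S$, keeping $X$ klt and $\qq$-factorial. On a log resolution, $S$ contains a stratum of dimension at most $c$ that dominates $C$.

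Run a $(-S)$-MMP over $T$. If $T$ is a point, this is an MMP for $K_X+B-S+\bM_X$, which is not pseudo-effective, so it terminates by~\cite[Lemma 4.4]{BZ16}. The steps are crepant and do not contract $S$.

If a step contracts $D$, then $S$ meets all the contracted curves, so $D\cap S$ dominates $C$ before that step. If $D$ survives and $-S$ becomes nef over $T$, then $S$ contains the fibers over $C$, so again $D\cap S$ dominates $C$. In the remaining case, we reach a Mori fiber space on which $S$ is relatively ample, so $C=T$ is a point. If $D\cap S$ is empty there, then $D$ contains no contracted curve. The general fiber is then a $\pp^1$ meeting both $S$ and $D$, and taking degrees on it gives $t\preceq 1$.

Thus we may assume that $D\cap S$ dominates $C$. Perform adjunction to the normalization of $S$, and restrict to a component of a general fiber over $C$. We get a log Calabi--Yau pair of type $(\Lambda,m)$, of smaller dimension and of coregularity at most $c$, with a coefficient $t_1\succeq t$. Either $t_1=1$ or the induction applies.
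\end{proof}

\begin{lemma}\label{lem:finite}
Let $t$ be as in Lemma~\ref{lem:coeff}.
\begin{enumerate}
\item If $\Lambda$ is a DCC set, then $t$ lies in a finite set depending only on $\Lambda$, $m$, and $c$.
\item Suppose that $m=2$ and that all other coefficients of $B$ are standard. If $c=0$, then $t\leq\frac12$. If $c=1$, then $t\leq\frac34$ or $t=\frac56$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem~\ref{thm:fixed}(1), there are finitely many $t'$. So the nonnegative number $t+\sigma=1-n(1-t')$ takes finitely many values. Both $t$ and $\sigma$ range over DCC sets, so $t$ takes finitely many values.

(2) Suppose that $t>\frac12$. We may take $\Lambda=\Phi_2\cup\{1-\frac{1-t}{n}\mid n\geq 1\}$, whose nonzero elements are at least $\frac12$. Then $\sigma=0$ and $t\leq t'<1$. This is impossible if $c=0$. If $c=1$ and $t>\frac34$, then $t'$ is a coefficient on $\pp^1$, so $2-t'\in(1,\frac54)$ is a sum of elements of $\Lambda$. The only such sum is $\frac12+\frac23$. Hence $1-t=\frac n6<\frac14$, and $t=\frac56$.
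\end{proof}

\begin{proposition}\label{prop:round}
Let $\Lambda$, $c$, and $p$ be as in Theorem~\ref{thm:comp}. There is a finite set $\mathcal R\subset\qq$ such that, for every $(X,B,\bM)$ as in that theorem, there is a birational lc pair $(Y,B_Y,\bM)$ with the following properties:
\begin{itemize}
\item $Y$ is of Fano type and $-(K_Y+B_Y+\bM_Y)$ is nef;
\item the coregularity is at most $c$, and $B_Y$ has coefficients in $\mathcal R$; and
\item each $N$-complement of it gives an $N$-complement of $(X,B,\bM)$ of coregularity $c$.
\end{itemize}
If $\Lambda=\Phi_2$ and $p=2$, we can take $\mathcal R=\{\frac12,1\}$ for $c=0$, and $\mathcal R=\{\frac12,\frac23,\frac34,\frac56,1\}$ for $c=1$.
\end{proposition}

\begin{proof}
We may assume that $1\in\Lambda\subset[0,1]$. Pass to a $\qq$-factorial dlt modification of a complement $(X,B^+,\bM)$ of coregularity $c$, and raise the coefficients of $B$ along $\lfloor B^+\rfloor$ to one. Now $(X,B,\bM)$ itself has coregularity $c$, and it has a complement.

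\smallskip\noindent\textit{Step 1: We make the boundary maximal.}

A boundary $\Theta$ has a complement if and only if there is a $-(K_X+\Theta+\bM_X)$-nonpositive birational contraction to a $\qq$-factorial model on which this divisor is nef and the pair is lc. For one direction, run an MMP. For the other, add a general member of the semi-ample class and pull back. There are finitely many models, and each imposes finitely many closed rational linear conditions on the boundaries supported on $B$. So for each component $D$ of $B$, there is a largest coefficient $t_D\in\qq$ that $D$ can be given, the others being fixed, without losing the existence of a complement.

As $\Lambda$ is closed, we can raise the coefficients of $B$ one at a time until each coefficient $b_D$ is the largest element of $\Lambda\cap[0,t_D]$. Let $Y$ be the outcome of a $-(K_X+B+\bM_X)$-MMP. By Remark~\ref{rem:compare}, its complements give complements of the original pair of coregularity at most $c$, hence exactly $c$. It remains to control the numbers $b_D$.

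\smallskip\noindent\textit{Step 2: We show that Lemma~\ref{lem:coeff} applies to each $t=t_D<1$.}

Let $B_s$ be $B$ with the coefficient of $D$ changed to $s$. For a sequence of rational numbers $s$ decreasing to $t$, the $-(K_X+B_s+\bM_X)$-MMP has the same outcome $X_1$. We keep the notation for push-forwards. The pair $(X_1,B_t,\bM)$ has a complement, so it is lc. By Remark~\ref{rem:compare}, it has coregularity at most $c$.

Suppose that $X_1$ is a minimal model. Then $(X_1,B_s,\bM)$ is not lc, so $D$ contains an lc center of $(X_1,B_t,\bM)$. As $-(K_{X_1}+B_t+\bM_{X_1})$ is nef, Theorem~\ref{thm:FS}(1) shows that $D$ contains the image of a stratum of dimension at most $c$. We take $T=X_1$.

Suppose instead that $X_1\to T$ is a Mori fiber space. On its extremal ray, $K_{X_1}+B_s+\bM_{X_1}$ is positive for $s$ in our sequence and nonpositive for $s=t$. So $(X_1,B_t,\bM)$ is log Calabi--Yau over $T$, and $D$ dominates $T$.

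\smallskip\noindent\textit{Step 3: We conclude.}

If the $b_D$ took infinitely many values as the pair varies, there would be a sequence $b_1<b_2<\cdots$ of them. By maximality, their thresholds satisfy $b_i\leq t_i<b_{i+1}$. So the $t_i$ increase strictly, and $\Lambda\cup\{\frac1p,t_1,t_2,\dots\}$ lies in a derived DCC set. This contradicts Lemma~\ref{lem:finite}(1). The explicit sets come from Lemma~\ref{lem:finite}(2).
\end{proof}

\section{Residues and the index}\label{sec:residue}

In this section, we bound the index of a usual pair near a fiber. This is the only place where Conjecture~\ref{conj} enters. From now on, $m$ is an even positive integer.

\begin{definition}
Let $\Ord(c,m)$ be the set of orders of the roots of unity $\zeta$ that arise as follows: there are a projective klt pair $(W,B_W)$ of dimension at most $c$, a rational $m$-canonical form $\omega$ with $\ddiv\omega=-mB_W$, and a birational self-map $\phi$ of $W$ with $\phi^*\omega=\zeta\omega$. When this set is finite, put $q(c,m)=m\cdot\lcm\Ord(c,m)$.
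\end{definition}

Such a map $\phi$ is crepant. Taking products with elliptic curves, we see that Conjecture~\ref{conj} in dimension $c$ makes $\Ord(c,m)$ finite. In low dimension, we have
\begin{equation}\label{eq:ord}
\Ord(0,m)=\{1\},\qquad \Ord(1,2)\subseteq\{1,2,3\},\qquad \max\Ord(1,m)\leq 2m.
\end{equation}
Indeed, an automorphism of a curve of genus one acts on the square of a regular $1$-form with order at most $3$. If $W=\pp^1$, then $\Supp B_W$ has between $3$ and $2m$ points. So $\phi$ has finite order and one of these points has a free orbit, whence the order is at most $2m$. If moreover $m=2$, then $\phi$ lifts to the double cover branched at the four points of $B_W$, which has genus one.

\begin{proposition}\label{prop:residue}
Let $f\colon X\to Z$ be a contraction of quasi-projective varieties. Let $(X,B)$ be a dlt pair with coefficients in $\Phi_m$ and $K_X+B\sim_{\qq,Z}0$. Let $U$ be a stratum with $\dim U-\dim f(U)\leq c$. Then there is $r\in\Ord(c,m)$ such that $rm(K_X+B)\sim 0$ over an open set meeting $f(U)$.
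\end{proposition}

\begin{proof}
Add to $B$ the pull-backs of $\dim f(U)$ general hyperplane sections, and cut $U$ by them. The pair stays dlt, and the added divisors are principal locally over $Z$. So we may assume that $f(U)$ is a closed point $z$. Let $r$ be the least positive integer such that $rm(K_X+B)\sim 0$ over a neighborhood of $z$, and replace $Z$ by such a neighborhood.

\smallskip\noindent\textit{Step 1: We show that the index one cover is dlt.}

Choose a rational $m$-canonical form $\theta$ and a function $h$ with $\ddiv(h\theta^r)=-rmB$. Let $Y$ be the normalization of $X$ in $\kk(X)(h^{1/r})$. By the minimality of $r$, this is a cyclic cover of degree $r$. A generator $\tau$ of its Galois group acts on $\omega=h^{1/r}\theta$ by a primitive $r$-th root of unity $\zeta$. The crepant pull-back of $B$ is $B_Y=-\frac1m\ddiv\omega$.

Over a prime divisor with coefficient $1-\frac{a}{mn}$, the ramification index $e$ divides $n$. The coefficient of $B_Y$ there is $1-\frac{ea}{mn}\geq 0$. The cover is \'etale over the open set where $X$ is smooth and $B$ is reduced with simple normal crossings. This set meets all lc centers. By~\cite[Proposition 5.20]{KM98}, the pair $(Y,B_Y)$ is dlt, and its strata are the components of the preimages of the strata of $(X,B)$.

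\smallskip\noindent\textit{Step 2: We show that the fiber $Y_z$ is connected.}

Let $A$ be the stalk at $z$ of the push-forward of $\OO_Y$. Its $\tau$-invariant part is $\OO_{Z,z}$. Let $u\in A$ satisfy $\tau^*u=\zeta^iu$ with $0<i<r$. If $u$ were a unit, then $\omega^i/u$ would descend to a form on $X$ with divisor $-imB$ near $f^{-1}(z)$, against the minimality of $r$. Hence $u^r\in\mathfrak m_z$. Thus $A/\mathfrak m_zA$ is spanned by constants and nilpotents, so it is a local ring.

\smallskip\noindent\textit{Step 3: We compare residues.}

As $m$ is even, the iterated Poincar\'e residue $\omega_W$ of $\omega$ along a stratum $W$ of $(Y,B_Y)$ does not depend on the order of the divisors. It satisfies $\ddiv\omega_W=-mB_W$; see~\cite[4.18]{Kol13}. Choose a minimal stratum $W$ over $U$. It lies in $Y_z$, so $(W,B_W)$ is projective and klt of dimension at most $c$.

By Theorem~\ref{thm:links}, a chain of links joins $W$ to $\tau(W)$. Consider one link $W_1,W_2\subset U'$. On its generic fiber $\pp^1$, the form $\omega_{U'}$ has divisor $-m(\{0\}+\{\infty\})$. So it equals $(dx/x)^m\otimes\beta$ for a rational $m$-canonical form $\beta$ on the base. Its residues at $0$ and $\infty$ are $\beta$ and $(-1)^m\beta=\beta$. Composing along the chain, we obtain a birational map $\psi\colon\tau(W)\dashrightarrow W$ with $\psi^*\omega_W=\omega_{\tau(W)}$. Therefore
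\[
(\psi\circ\tau)^*\omega_W=\tau^*\omega_{\tau(W)}=\zeta\omega_W,
\]
and $r\in\Ord(c,m)$.
\end{proof}

\section{Canonical bundle formula}\label{sec:cbf}

In this section, we apply Proposition~\ref{prop:residue} over the codimension one points of the base of a fibration.

Let $(X,B,\bM)$ be log Calabi--Yau over the base of a contraction $\pi\colon X\to Z$. Let $\pi'\colon X'\to Z'$ be a model of $\pi$, where $Z'\to Z$ is a resolution and $X'$ is a log resolution. For a prime divisor $Q\subset Z'$, let $t_Q$ be the largest $t$ such that $(X',B'+t\pi'^*Q)$ is sub-lc over the generic point of $Q$. The \emph{discriminant} is $B_{Z'}=\sum(1-t_Q)Q$, and $B_Z$ is its push-forward.

\begin{proposition}\label{prop:cbf}
In this setting, assume that $\dim Z>0$, that $q=q(e,m)$ is defined, and that
\begin{itemize}
\item the general fiber is rationally connected, and $\bM$ is numerically trivial on it;
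\item the pair induced on the general fiber has coregularity at most $e$; and
\item the horizontal coefficients of $B$ lie in $\Phi_m$, and $m\bM$ is b-Cartier.
\end{itemize}
Then there is an lc pair $(Z,B_Z,\bN)$, with crepant boundary $B_{Z'}$ on each $Z'$, such that $q\bN$ is b-Cartier and
\[
q(K_X+B+\bM_X)\sim q\pi^*(K_Z+B_Z+\bN_Z).
\]
Each coefficient of $B_Z$ equals $1-\frac{b^+-b}{k}$, where $k$ is a positive integer, $b$ is zero or a coefficient of $B$, and $b^+\in\frac1q\zz\cap[b,1]$. In particular, if $B$ has coefficients in $\Phi_m$, then $B_Z$ has coefficients in $\Phi_q$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1: We define the moduli part.}

A nef Cartier divisor that is $\qq$-trivial on the generic fiber of a contraction with rationally connected general fibers is, on high enough models, linearly equivalent to the pull-back of a Cartier divisor~\cite[Lemma 2.44]{Bir19}. So, after changing $m\bM$ by a principal divisor, we have $\bM_{X'}=\pi'^*J$ with $mJ$ nef and Cartier on $Z'$. In particular, $\bM$ vanishes over an open subset of $Z$.

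Apply Proposition~\ref{prop:residue} to a dlt modification over a small open subset of $Z$. We get a rational $q$-canonical form $\omega$ such that $\ddiv\omega+qB$ is vertical. A function with vertical divisor comes from $Z$. Hence
\[
\tfrac1q\ddiv\omega+B+\bM_X=\pi^*L
\]
for a $\qq$-Cartier divisor $L$. Let $L_{Z'}$ be its pull-back, and set $\bN_{Z'}=L_{Z'}-K_{Z'}-B_{Z'}$. Then $\bN_{Z'}-J$ is the moduli part of the lc-trivial fibration $(X',B')\to Z'$. By~\cite[Theorem 3.6]{FG14}, this moduli part descends and is nef once $Z'$ is high enough. So $(Z,B_Z,\bN)$ is a generalized pair, and it is lc because $t_Q\geq 0$.

Fix a prime divisor $Q\subset Z'$, and shrink $Z'$ around its generic point. With $\Theta=B'+t_Q\pi'^*Q$, we have on $X'$
\begin{equation}\label{eq:nu}
\ddiv\omega+q\Theta=\nu\,\pi'^*Q,\qquad\text{where }\ \nu=q\coeff_Q(K_{Z'}+Q+\bN_{Z'}-J).
\end{equation}
To prove that $q\bN$ is b-Cartier, it suffices to show that $\nu\in\zz$.

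\smallskip\noindent\textit{Step 2: We show that $\nu$ is an integer.}

Let $\Delta$ be the sum of the strict transform of the horizontal part of $B$, the reduced horizontal exceptional divisor of $X'\to X$, and the reduced preimage of $Q$. It has coefficients in $\Phi_m$, and we may assume that it has simple normal crossing support. Then
\[
K_{X'}+\Delta\sim_{\qq,Z'}E:=\Delta-\Theta\geq 0.
\]
By the definition of $t_Q$, some component of $\pi'^*Q$ does not appear in $E$.

Run a $(K_{X'}+\Delta)$-MMP over $Z'$ with scaling of an ample divisor. It contracts only components of $E$. The horizontal ones are exceptional over $X$, so they lie in the relative diminished base locus of $E$ and are contracted after finitely many steps. What remains of $E$ lies over $Q$ and misses a component of the fiber, that is, it is very exceptional. For a $\qq$-factorial dlt pair whose log canonical divisor is relatively equivalent to an effective very exceptional divisor, the MMP with ample scaling terminates and contracts that divisor~\cite[Theorem 1.8]{Bir12}. We reach a dlt pair $(X'',\Delta'')$ with a contraction $\pi''\colon X''\to Z'$ such that
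\[
\ddiv\omega+q\Delta''=\nu\,\pi''^*Q.
\]
This pair is crepant to $(X',\Theta)$, so it has a horizontal stratum of relative dimension at most $e$. The preimage of $Q$ lies in $\lfloor\Delta''\rfloor$. Intersecting the two, we find a stratum that dominates $Q$ with relative dimension at most $e$. By Proposition~\ref{prop:residue}, the divisor $\nu\pi''^*Q$ is principal over a neighborhood of the generic point of $Q$. Its equation comes from $Z'$, so $\nu\in\zz$.

\smallskip\noindent\textit{Step 3: We compute the discriminant.}

Suppose that $Q$ is a divisor on $Z$. Choose a prime divisor on $X$ that dominates $Q$, with multiplicity $k$ in $\pi^*Q$ and coefficient $b$ in $B$. By~\eqref{eq:nu}, the number $b^+=b+kt_Q\leq 1$ lies in $\frac1q\zz$. This is the stated formula. Finally, $\Phi_m\subseteq\Phi_q$, and if $b=1-\frac{a}{qn}$ and $b^+=1-\frac{a'}{q}$, then $t_Q=\frac{a-na'}{qnk}$. So $1-t_Q\in\Phi_q$.
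\end{proof}

\begin{remark}\label{rem:pullback}
Every vertical prime divisor over $X$ dominates a prime divisor on some model $Z'$. So, by the definition of $t_Q$, if $G\geq 0$ and $(Z,B_Z+G,\bN)$ is lc, then $(X,B+\pi^*G,\bM)$ is lc. Hence $N$-complements pull back from $Z$ when $q$ divides $N$. Also, if all lc centers of $(X,B,\bM)$ dominate $Z$, then every $t_Q$ is positive and $(Z,B_Z,\bN)$ is klt.
\end{remark}

\section{Lifting complements from one divisor}\label{sec:lifting}

In this section, we find a divisor that carries a fibration as in \S~\ref{sec:cbf} and from which complements lift. For Theorem~\ref{thm:comp}, the reader may take $T$ to be a point.

\begin{proposition}\label{prop:divisor}
Let $X\to T$ be a Fano type contraction. Let $(X,B,\bM)$ be an lc pair of coregularity at most $c$ whose lc centers dominate $T$, and assume that $P=-(K_X+B+\bM_X)$ is nef. After passing to a $\qq$-factorial crepant model whose new divisors have coefficient one, there are a normal subvariety $S\subseteq X$ and contractions $S\to V\to T$ such that:
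\begin{enumerate}
\item either $S=X$, or $S$ is a component of $\lfloor B\rfloor$ and for every $\eta>0$ there is a plt pair $(X,\Gamma)$ with $\lfloor\Gamma\rfloor=S$, $\Gamma\geq(1-\eta)B$, and $-(K_X+\Gamma)$ ample over $T$;
\item $S$ is of Fano type over $T$;
\item $(S,B_S,\bM|_S)$ is log Calabi--Yau over $V$, and $\bM|_S$ is numerically trivial on the general fiber of $S\to V$; and
\item $(S,B_S,\bM|_S)$ has coregularity at most $c$, and its lc centers dominate $V$.
\end{enumerate}
In particular, $\dim V\leq c$, and the general fiber of $S\to V$ has coregularity at most $c-\dim V$.
\end{proposition}

\begin{proof}
\noindent\textit{Step 1: We construct an ample model.}

Pass to a $\qq$-factorial dlt modification. Then $(X,B)$ and $(X,B,\bM)$ have the same lc places. Let $Z_0$ be the ample model of $P$ over $T$. The divisor $\bM_X$ is pseudo-effective, so an $\bM_X$-MMP over $Z_0$ makes it semi-ample over $Z_0$. This MMP is crepant for $(X,B,\bM)$, and it does not increase the log discrepancies of $(X,B)$. Hence the two pairs still have the same lc places. Let $f\colon X\to Z$ be the ample model of $\bM_X$ over $Z_0$. Both $P$ and $\bM_X$ are $\qq$-trivial over $Z$. For a small rational $\epsilon>0$, we have $P+\epsilon\bM_X\sim_{\qq,T}f^*A$ with $A$ ample over $T$.

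On a log resolution $\mu\colon X'\to X$, write $\mu^*\bM_X=\bM_{X'}+E$. By the negativity lemma, $E\geq 0$. By the equality of lc places, $E$ has no component in common with the coefficient one part $B'^{=1}$ of $B'$. We have
\begin{equation}\label{eq:first}
K_{X'}+(B'-\epsilon E)+(1-\epsilon)\bM_{X'}\sim_{\qq,T}-\mu^*f^*A.
\end{equation}

Let $V_0$ be minimal among the images in $Z$ of the strata of $(X',B')$. If $V_0=Z$, put $S=X$ and $S'=X'$, and go to Step 3.

\smallskip\noindent\textit{Step 2: We isolate an lc place over $V_0$.}

By minimality, there is an effective Cartier divisor $D$ on $Z$ that contains $V_0$ and no other image of a stratum. Choose a klt pair $(X,\Delta)$ such that $2H=-(K_X+\Delta)$ is ample over $T$. We may assume that $\mu$ also resolves $\Delta$ and $f^*D$. Put $D'=\mu^*f^*D$. Adding a small effective exceptional divisor to the crepant pull-back of $\Delta$, we obtain
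\begin{equation}\label{eq:second}
K_{X'}+\Delta'+H'=-\mu^*H,
\end{equation}
where $H'$ is ample over $T$, the coefficients of $\Delta'$ are less than one, and $\mu_*\Delta'\geq 0$.

The support of $D'$ contains a stratum. As all divisors involved have simple normal crossings, it contains a component of $B'^{=1}$. Let $t>0$ be the largest number such that $\Delta'+tD'$ has coefficients at most one along $B'^{=1}$, and let $S'$ be a component where equality holds. Move a small multiple of $S'$ from $H'$ to $\Delta'$ and recompute $t$. Now $S'$ is the only such component. Its image in $Z$ lies in $D$, so it equals $V_0$.

For small rational $\eta>0$, the divisor
\[
\Gamma'=(1-\eta)(B'-\epsilon E)+\eta(\Delta'+tD')
\]
has coefficient one along $S'$ and smaller coefficients elsewhere. The divisor $(1-\eta)(1-\epsilon)\bM_{X'}+\eta H'$ is ample over $T$. Let $G'$ be a general effective divisor with small coefficients that is $\qq$-linearly equivalent to it over $T$. By~\eqref{eq:first} and~\eqref{eq:second},
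\[
K_{X'}+\Gamma'+G'\sim_{\qq,T}-\mu^*\bigl(\eta H+f^*((1-\eta)A-\eta tD)\bigr).
\]
Put $\Gamma=\mu_*(\Gamma'+G')\geq(1-\eta)B$. For small $\eta$, the divisor $-(K_X+\Gamma)$ is ample over $T$, and $(X,\Gamma)$ is lc with $S'$ as its only lc place.

If $S'$ is not exceptional, its image $S$ satisfies (1). Otherwise, let $\rho\colon Y\to X$ be a $\qq$-factorial extraction of this divisor alone~\cite[Corollary 1.4.3]{BCHM10}, and call the divisor $S$. The crepant pull-back $(Y,\Gamma_Y)$ is plt. As $X$ is $\qq$-factorial and klt, $-S$ is $\rho$-ample and $K_Y+S=\rho^*K_X+aS$ with $a>0$. So $-(K_Y+(1-\delta)\Gamma_Y+\delta S)$ is ample over $T$ for all small $\delta>0$. Since $\eta$ and $\delta$ are arbitrarily small, (1) holds on $Y$.

\smallskip\noindent\textit{Step 3: We check the remaining properties.}

If $S=X$, then (2) is clear. Otherwise, $S$ is normal and dominates $T$. The connectedness theorem~\cite[Lemma 2.14]{Bir19}, applied to the plt pair in (1), shows that $S\to T$ has connected fibers. Adjunction for the same pair gives (2).

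Let $S\to V\to V_0$ be the Stein factorization. The divisor $P|_S$ is $\qq$-trivial over $V$. On a general fiber of $S'\to V$, the nef divisor $\bM_{X'}|_{S'}$ is numerically equivalent to $-E|_{S'}\leq 0$, so it is numerically trivial. This proves (3).

The strata of the pair induced on $S'$ are the strata of $(X',B')$ contained in $S'$. They all dominate $V_0$ by minimality. By Theorem~\ref{thm:FS}(1), one of them has dimension at most $c$. This proves (4).
\end{proof}

\begin{lemma}\label{lem:lift}
In Proposition~\ref{prop:divisor}, assume that $T$ is a point or that $P\sim_\qq 0$. Let $N$ be a positive integer such that $N\bM$ is b-Cartier and
\begin{equation}\label{eq:good}
\{-Nb\}<b\quad\text{for every nonzero coefficient $b$ of $B$.}
\end{equation}
If $(S,B_S,\bM|_S)$ has an $N$-complement, then so does $(X,B,\bM)$.
\end{lemma}

Here $\{\cdot\}$ is the fractional part. Condition~\eqref{eq:good} holds if $NB$ is integral. It also holds if $N\in\{4,6\}$ and the coefficients lie in $\{\frac12,\frac23,\frac34,\frac56,1\}$.

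\begin{proof}
We may assume that $S\neq X$. Choose $L\sim NP$ whose support does not contain $S$. By~\eqref{eq:good}, we can choose $\Gamma$ with $\{L\}\leq\Gamma-S$. Write the given complement as $B_S+G_S$, where $NG_S=L|_S+\ddiv h$ for some $h\in\kk(S)$.

\smallskip\noindent\textit{Step 1: We extend $h$.}

On a log resolution of all the data, write $K_{X'}+S'+\Gamma'=\mu^*(K_X+\Gamma)$ and put $R=\lceil\mu^*L-\Gamma'\rceil$. The coefficients of $\Gamma'$ are less than one, so $R\geq\lfloor\mu^*L\rfloor$. Thus $h$ is a section of $R|_{S'}$. Since $\{L\}\leq\Gamma-S$, we have $\mu_*R=\lfloor L\rfloor$. Moreover,
\[
R-S'=K_{X'}+\lceil\mu^*(L-K_X-\Gamma)\rceil.
\]
By Kawamata--Viehweg vanishing, $\OO_{X'}(R-S')$ has no higher direct images on $T$. If $P\sim_\qq 0$, its direct image vanishes too, because $L\equiv 0$ and $S$ dominates $T$. In both cases, $H^1(X',R-S')=0$. So $h$ extends to a section $\tilde h$ of $R$. The divisor $G=\frac1N(L+\ddiv\tilde h)$ on $X$ is effective, $G|_S=G_S$, and $N(K_X+B+G+\bM_X)\sim 0$.

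\smallskip\noindent\textit{Step 2: We show that $(X,B+G,\bM)$ is lc.}

If $P\sim_\qq 0$, then $G=0$. So let $T$ be a point, and let $\mu$ also resolve $G$. For rational $0<s<1$, let $\Theta_s$ be the crepant boundary on $X'$ of
\[
(X,\ s(B+G)+(1-s)\Gamma,\ s\bM).
\]
Adjunction to $S$ gives a convex combination of an lc pair and a klt pair. So no other component of $\Theta_s$ with coefficient at least one meets $S'$.

Write $\lfloor\Theta_s\rfloor=F-F_0$, where $F$ and $F_0$ are effective with no common component. Then $F_0$ is exceptional. As $-(K_{X'}+\Theta_s)$ is nef and big, $H^1(X',F_0-F)=0$. So $\kk=H^0(X',F_0)$ surjects onto $H^0(F,F_0|_F)$, and $F$ is connected. Hence $F=S'$, and $\Theta_s$ has coefficients at most one. Let $s$ tend to $1$.
\end{proof}

\section{Proof of the theorems}

In this section, we put the previous results together. Suppose that the pair in Proposition~\ref{prop:divisor} has type $(\Phi_m,m)$. Then so does $(S,B_S,\bM|_S)$, and there are two possibilities for $g\colon S\to V$.
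\begin{enumerate}
\item[(a)] If $V$ is a point, then $S$ is rationally connected, so $m\bM|_S\sim 0$. Proposition~\ref{prop:residue}, applied to a dlt modification of $(S,B_S)$, gives $rm(K_S+B_S+\bM_S)\sim 0$ for some $r\in\Ord(c,m)$.
\item[(b)] If $\dim V>0$, then Proposition~\ref{prop:cbf} applies with $q=q(c-1,m)$. It gives
\[
q(K_S+B_S+\bM_S)\sim qg^*(K_V+B_V+\bN_V),
\]
where $(V,B_V,\bN)$ has type $(\Phi_q,q)$ and dimension at most $c$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Replace the pair by the one given by Proposition~\ref{prop:round}. Fix an even multiple $m$ of $p$ with $m\mathcal R\subset\zz$, and apply Proposition~\ref{prop:divisor} with $T$ a point. In case (a), the pair on $S$ is its own $q(c,m)$-complement. In case (b), $V$ is of Fano type and $-(K_V+B_V+\bN_V)$ is nef. Theorem~\ref{thm:fixed}(2) gives a complement on $V$ of bounded index, and Remark~\ref{rem:pullback} pulls it back to $S$. In both cases, the pair on $S$ has an $N$-complement, for a multiple $N$ of $m$ that depends only on $c$ and $m$. Lemma~\ref{lem:lift} lifts it to $X$.
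\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp-low}]
We repeat the previous proof with $m=2$ and the explicit sets $\mathcal R$. Condition~\eqref{eq:good} holds for $N=2$ if $c=0$, and for $N\in\{4,6\}$ if $c=1$. So it suffices to find such an $N$-complement on $S$. In case (a), this follows from~\eqref{eq:ord}.

In case (b), we have $c=1$, $q=2$, and $V=\pp^1$. Replace $2\bN_V$ by a linearly equivalent sum of general points. Then $B_V+\bN_V$ is a standard boundary of degree at most $2$. It can be enlarged to a boundary with one of the coefficient lists
\[
(1,1),\quad(1,\tfrac12,\tfrac12),\quad(\tfrac12,\tfrac12,\tfrac12,\tfrac12),\quad(\tfrac23,\tfrac23,\tfrac23),\quad(\tfrac12,\tfrac34,\tfrac34),\quad(\tfrac12,\tfrac23,\tfrac56).
\]
This gives a $4$-complement or a $6$-complement of $(V,B_V,\bN)$, which we pull back to $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cbf}]
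By Lemma~\ref{lem:finite}(1), the horizontal coefficients of $B$ lie in a fixed finite set. So they lie in $\Phi_m$ for a fixed even multiple $m$ of $p$. A stratum of dimension at most $c$ dominates $Z$, so the general fiber has coregularity at most $c-1$. Apply Proposition~\ref{prop:cbf} with $e=c-1$. The nonnegative numbers $b^+-b$ satisfy the ascending chain condition, and hence so do the numbers $\frac{b^+-b}{k}$. Thus the coefficients of $B_Z$ lie in a fixed DCC set.
\end{proof}

For the index of generalized pairs, we need one more statement in dimension at most $c$.

\begin{lemma}\label{lem:klt}
Assume Conjecture~\ref{conj} in dimension $c$. Fix $p$ and a DCC set $\Lambda\subset\qq$. The rationally connected klt log Calabi--Yau pairs $(V,B_V,\bN)$ of dimension at most $c$, with coefficients in $\Lambda$ and $p\bN$ b-Cartier, have bounded index.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:fixed}(1), we may assume that $\Lambda$ is finite. We may also assume that $V$ is $\qq$-factorial. If $\bN_V\equiv 0$, then $\bN\equiv 0$ by the negativity lemma. So $p\bN\sim 0$, and Proposition~\ref{prop:residue} applies. Otherwise, $K_V$ is not pseudo-effective, and a $K_V$-MMP gives a crepant model with a Mori fiber space structure. If its base is a point, we use Theorem~\ref{thm:fixed}(2). If not, Theorem~\ref{thm:fixed}(3) reduces the statement to the base, which is rationally connected of smaller dimension.
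\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
By Lemma~\ref{lem:finite}(1), $mB$ is integral for a fixed even multiple $m$ of $p$. If $\bM=0$, we apply Proposition~\ref{prop:residue} to a dlt modification.

Suppose that $X$ is rationally connected. By Theorem~\ref{thm:FS}(2), we may assume that there is a contraction $X\to T$ as in Proposition~\ref{prop:divisor}. Then $T$ is rationally connected, and hence so are $S$ and $V$. In case (b), the pair $(V,B_V,\bN)$ is klt by Remark~\ref{rem:pullback}, so Lemma~\ref{lem:klt} bounds its index. Thus in both cases $I(K_S+B_S+\bM_S)\sim 0$ for a fixed multiple $I$ of $m$. By Lemma~\ref{lem:lift}, the pair $(X,B,\bM)$ has an $I$-complement, which can only be the pair itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index-low}]
We follow the previous proof with $m=2\lambda$ and with $m=2$, respectively. In case (b), we have $V=\pp^1$ and $q=m$. Instead of using Lemma~\ref{lem:klt}, we replace $m\bN_V$ by a sum of general points and apply Proposition~\ref{prop:residue} to $(V,B_V+\bN_V)$. So in all cases the index on $S$, or on $X$ if $\bM=0$, divides $rm$ for some $r\in\Ord(1,m)$.

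For $m=2\lambda$, we have $r\leq 4\lambda$ by~\eqref{eq:ord}, and Lemma~\ref{lem:lift} applies with $N=2r\lambda$. For $m=2$, the number $2r$ divides some $N\in\{4,6\}$. By Lemma~\ref{lem:finite}(2), the coefficients of $B$ lie in $\{\frac12,\frac23,\frac34,\frac56,1\}$, so Lemma~\ref{lem:lift} applies with this $N$.
\end{proof}

\end{document}
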